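\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Spectrum of a neutral Moran model]{A short proof of the formula for the spectrum of a neutral multi-allelic Moran model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent This note gives a short proof of a theorem of Corujo, which expresses the eigenvalues of the neutral multi-allelic Moran generator, with their multiplicities, through those of an arbitrary mutation matrix.
We let the generator act on symmetrised products of functions of a single individual.
A reproduction event multiplies two factors together and leaves a constant in place of one of them, so it has no effect when one of the two is already constant.
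This makes the generator triangular, and the quadratic term of each eigenvalue is obtained by counting pairs of non-constant factors.
The proof involves neither polynomial expansions nor an approximation by diagonalisable matrices.
\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the continuous-time Moran model \cite{Moran} for a population of $N$ individuals, each carrying an allelic type in $[K] := \{1,\dots,K\}$.
Recording how many individuals carry each type gives a point of
\[
	\mathcal{E}_{K,N} := \big\{ \eta \in \mathbb{N}_0^K : |\eta| = N \big\}, \qquad \text{where } |\eta| := \eta(1) + \dots + \eta(K).
\]
Let $Q = (\mu_{i,j})_{i,j \in [K]}$ be a rate matrix, the \emph{mutation matrix}, and let $p \ge 0$.
Each individual mutates according to $Q$, and copies the type of each other individual at rate $p/N$.
The resulting generator is
\begin{equation}\label{eq:generator}
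	(\mathcal{Q}_{N,p} f)(\eta) := \sum_{i,j \in [K]} \eta(i) \Big( \mu_{i,j} + \frac{p}{N}\, \eta(j) \Big) \big[ f(\eta - \mathbf{e}_i + \mathbf{e}_j) - f(\eta) \big],
\end{equation}
where $\mathbf{e}_1, \dots, \mathbf{e}_K$ is the canonical basis of $\mathbb{C}^K$ and the terms with $\eta(i) = 0$ are omitted.
Since eigenvalues may be non-real, all functions are complex-valued.
We write $\mathcal{Q}_{N,p} = \mathcal{Q}_N + \frac{p}{N} \mathcal{A}_N$, where $\mathcal{Q}_N := \mathcal{Q}_{N,0}$ generates the \emph{mutation process} and $\mathcal{A}_N$, which does not depend on $Q$ or $p$, generates the \emph{reproduction process}.

Our aim is a simple proof of the main result of Corujo \cite[Thm.~1.3]{Corujo}.

\begin{theorem}[Spectrum of $\mathcal{Q}_{N,p}$]\label{thm:main}
	Let $K \ge 2$, $N \ge 1$ and $p \ge 0$, and let $\lambda_0 = 0, \lambda_1, \dots, \lambda_{K-1}$ be the eigenvalues of $Q$, repeated according to algebraic multiplicity.
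	The eigenvalues of $\mathcal{Q}_{N,p}$, repeated according to algebraic multiplicity, are $0$ and
	\[
		\lambda_{\eta,p} := \sum_{k=1}^{K-1} \eta(k) \lambda_k - \frac{p}{N} |\eta| (|\eta| - 1), \qquad \eta \in \bigcup_{L=1}^N \mathcal{E}_{K-1,L}.
	\]
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof_main}.
The only outside fact we use is that a linear map on a finite-dimensional complex vector space can be put in triangular form.
The matrix $Q$ need not be reversible or diagonalisable.
It is assumed irreducible in \cite{Corujo}, in which case $\lambda_1, \dots, \lambda_{K-1}$ are its non-zero eigenvalues, but we do not need this assumption.

In \cite{Corujo}, the mutation and reproduction processes are analysed first, in Theorems 1.1 and 1.2.
Here their spectra and diagonalisability come as by-products.

\begin{corollary}[Spectra of $\mathcal{Q}_N$ and $\mathcal{A}_N$]\label{cor:parts}
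	Let $K \ge 2$ and $N \ge 1$.
	\begin{itemize}
		\item[(a)] The eigenvalues of $\mathcal{Q}_N$ are $0$ and the numbers $\lambda_{\eta,0}$. If $Q$ is diagonalisable, so is $\mathcal{Q}_N$.
		\item[(b)] The generator $\mathcal{A}_N$ is diagonalisable. It has the eigenvalue $0$ with multiplicity $K$ and, for $2 \le L \le N$, the eigenvalue $-L(L-1)$ with multiplicity $\binom{K+L-2}{L}$.
	\end{itemize}
\end{corollary}

The proof of Corollary \ref{cor:parts} is in Section \ref{sec:proof_cor}.

\subsection*{Relation to earlier proofs}

The classical way to find eigenvalues in neutral models is to show that the generator does not raise the degree of polynomials in the allele counts, and to compute its action on the leading terms.
It was followed by Cannings \cite{Cannings} for exchangeable models, by Shimakura \cite{Shimakura} for the Wright--Fisher diffusion, and by Cloez and Thai \cite[Lemma 2.14]{CloezThai} for \eqref{eq:generator} with uniform mutation.
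Griffiths \cite[Thm.~5]{Griffiths} obtained in this way the analogue of Theorem \ref{thm:main} for $\Lambda$-Fleming--Viot processes.
For the model without mutation, a generating function method is due to Pickering and Lim \cite{PickeringLim}.

The proof in \cite{Corujo} describes the two parts of the generator in different terms.
Mutation is studied on symmetrised tensor products, by viewing $\mathcal{Q}_N$ as a lumped product chain as in Zhou and Lange \cite{ZhouLange}.
Reproduction is studied on monomials, by a second-order binomial expansion \cite[Lemma 3.3 and App.~B]{Corujo}.
To connect the two, functions on $\mathcal{E}_{K,N}$ are interpolated by polynomials, and a recursion gives the leading term of a symmetrised product \cite[Lemmas 2.1 and 2.3]{Corujo}.
This settles the case of diagonalisable $Q$, and the general case follows from a density argument and the continuity of the spectrum.
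A remark at the end of \cite[\S 3.3]{Corujo} suggests, without details, that a Jordan basis of $Q$ could replace this last step.

We keep the symmetrised products of \cite{Corujo} and, in line with that remark, build them from a basis that triangularises $Q$.
The simplification is that reproduction is computed on these same products, where its action is exact and can be read off the definition.
The interpolation, the recursion, the binomial expansion and the limiting argument then all disappear.
The rule we use, that reproduction multiplies two factors, is not new.
It is the mechanism of the function-valued dual of Dawson and Hochberg \cite{DawsonHochberg}, and the labelled generator \eqref{eq:labelled} is standard, see Donnelly and Kurtz \cite{DonnellyKurtz}.
The cancellation for constant factors is a form of sampling consistency, which Kim and Sau \cite{KimSau} use to lift eigenfunctions of the symmetric inclusion process.
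Our contribution is to observe that these elementary facts suffice to prove Theorem \ref{thm:main}.

\subsection*{Structure of the article}

Section \ref{sec:spaces} defines the symmetrised products and computes the generator on them.
Section \ref{sec:spectrum} deduces Theorem \ref{thm:main} and Corollary \ref{cor:parts}.

\section{Functions of distinguishable and indistinguishable individuals}\label{sec:spaces}

If the individuals are labelled, a state is a list of types $x = (x_1, \dots, x_N) \in [K]^N$.
Its type counts are $\phi(x) := \mathbf{e}_{x_1} + \dots + \mathbf{e}_{x_N}$.
The map $\phi : [K]^N \to \mathcal{E}_{K,N}$ is onto, and $\phi(x)$ determines $x$ up to the order of its entries.

We regard vectors of $\mathbb{C}^K$ as functions on $[K]$.
We write $VW$ for the pointwise product and $\mathbf{1}$ for the constant function one.
The \emph{symmetrised product} of $V_1, \dots, V_N \in \mathbb{C}^K$ is the function on $\mathcal{E}_{K,N}$ defined by
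\begin{equation}\label{eq:product}
	\langle V_1, \dots, V_N \rangle \big( \phi(x) \big) := \sum_{\sigma \in \mathcal{S}_N} V_1(x_{\sigma(1)}) \cdots V_N(x_{\sigma(N)}),
\end{equation}
where $\mathcal{S}_N$ is the symmetric group.
It is linear in each factor and does not depend on the order of the factors.

\begin{lemma}[Basis of symmetrised products]\label{lem:basis}
	If $U_0, \dots, U_{K-1}$ is a basis of $\mathbb{C}^K$, then the functions
	\[
		B_{\mathbf{k}} := \langle U_{k_1}, \dots, U_{k_N} \rangle,
	\]
	indexed by the multisets $\mathbf{k} = \{k_1, \dots, k_N\}$ of $N$ elements of $\{0, \dots, K-1\}$, form a basis of $\mathbb{C}^{\mathcal{E}_{K,N}}$.
\end{lemma}

\begin{proof}
	The function $\langle \mathbf{e}_{x_1}, \dots, \mathbf{e}_{x_N} \rangle$ is non-zero at $\phi(x)$ and nowhere else, so the symmetrised products span $\mathbb{C}^{\mathcal{E}_{K,N}}$.
	By multilinearity, so do the $B_{\mathbf{k}}$.
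	There are exactly $\operatorname{Card}(\mathcal{E}_{K,N})$ multisets $\mathbf{k}$.
\end{proof}

\begin{lemma}[Action of $\mathcal{Q}_{N,p}$ on symmetrised products]\label{lem:action}
	Let $B = \langle V_1, \dots, V_N \rangle$.
	Let $B^{a}$ be obtained from $B$ by replacing the factor $V_a$ with $Q V_a$.
	For $a \ne b$, let $B^{a,b}$ be obtained from $B$ by replacing the two factors $V_a, V_b$ with $\mathbf{1}, V_a V_b$.
	Then
	\begin{equation}\label{eq:action}
		\mathcal{Q}_{N,p} B = \sum_{a=1}^N B^{a} + \frac{p}{N} \sum_{a \ne b} \big( B^{a,b} - B \big),
	\end{equation}
	where the last sum is over ordered pairs.
\end{lemma}

\begin{proof}
	Write $x^{a \to j}$ for the list $x$ with its $a$-th entry set to $j$.
	The generator for labelled individuals is
	\begin{equation}\label{eq:labelled}
		(\mathcal{D} F)(x) := \sum_{a=1}^N \sum_{j=1}^K \mu_{x_a, j} \big[ F(x^{a \to j}) - F(x) \big] + \frac{p}{N} \sum_{a \ne b} \big[ F(x^{a \to x_b}) - F(x) \big].
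	\end{equation}
	Grouping the individuals by type gives $\mathcal{D}(f \circ \phi) = (\mathcal{Q}_{N,p} f) \circ \phi$.
	Also, $\mathcal{D}$ commutes with permutations of the coordinates, because \eqref{eq:labelled} treats all labels alike.
	By \eqref{eq:product}, it is therefore enough to compute $\mathcal{D} F$ for $F(x) = V_1(x_1) \cdots V_N(x_N)$ and to sum the result over permutations.

	Since the rows of $Q$ sum to zero, the sum over $j$ in \eqref{eq:labelled} turns the factor $V_a(x_a)$ into $(Q V_a)(x_a)$, which yields $B^a$.
	Setting $x_a$ equal to $x_b$ turns $V_a(x_a) V_b(x_b)$ into $\mathbf{1}(x_a) \, (V_a V_b)(x_b)$, which yields $B^{a,b}$.
\end{proof}

\section{Spectrum of the neutral multi-allelic Moran process}\label{sec:spectrum}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof_main}

Since $Q \mathbf{1} = 0$, we may triangularise the map induced by $Q$ on $\mathbb{C}^K / \mathbb{C} \mathbf{1}$.
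After renumbering $\lambda_1, \dots, \lambda_{K-1}$ if necessary, this gives a basis $U_0 = \mathbf{1}, U_1, \dots, U_{K-1}$ of $\mathbb{C}^K$ with
\[
	Q U_k \in \lambda_k U_k + \operatorname{span} \{ U_l : l < k \}, \qquad 0 \le k \le K-1.
\]
Let $(B_{\mathbf{k}})$ be the basis of Lemma \ref{lem:basis}, and let $L(\mathbf{k})$ be the number of non-zero entries of $\mathbf{k}$.
Order this basis by increasing $L(\mathbf{k})$, then by increasing $k_1 + \dots + k_N$, breaking the remaining ties arbitrarily.
We apply \eqref{eq:action} to $B = B_{\mathbf{k}}$ and examine each term.

\begin{itemize}
	\item[(i)] The term $B^a$ is $\lambda_{k_a} B$ plus a combination of basis elements in which $k_a$ has been lowered.
	Lowering an entry does not increase $L(\mathbf{k})$ and decreases $k_1 + \dots + k_N$, so these elements precede $B$.

	\item[(ii)] If $k_a = 0$ or $k_b = 0$, the factors $\mathbf{1}, U_{k_a} U_{k_b}$ are just $U_{k_a}, U_{k_b}$ in some order.
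	Hence $B^{a,b} - B = 0$.

	\item[(iii)] If $k_a \ne 0$ and $k_b \ne 0$, then $B^{a,b}$ has at least one more factor $\mathbf{1}$ than $B$.
	Writing $U_{k_a} U_{k_b}$ in the basis $(U_l)$ shows that $B^{a,b}$ is a combination of elements $B_{\mathbf{k}'}$ with $L(\mathbf{k}') < L(\mathbf{k})$, and these precede $B$.
\end{itemize}

Exactly $L(\mathbf{k})(L(\mathbf{k}) - 1)$ ordered pairs fall under (iii), and each of them contributes $-\frac{p}{N} B$.
Thus $\mathcal{Q}_{N,p}$ is triangular in the basis $(B_{\mathbf{k}})$, with diagonal entries
\[
	\lambda_{k_1} + \dots + \lambda_{k_N} - \frac{p}{N} L(\mathbf{k}) \big( L(\mathbf{k}) - 1 \big).
\]
For $k \in [K-1]$, let $\eta(k)$ be the multiplicity of $k$ in $\mathbf{k}$.
The map $\mathbf{k} \mapsto \eta$ is a bijection onto $\bigcup_{L=0}^N \mathcal{E}_{K-1,L}$, and $|\eta| = L(\mathbf{k})$.
The diagonal entry is $0$ for $\eta = 0$ and $\lambda_{\eta,p}$ otherwise.
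\qed

\subsection{Proof of Corollary \ref{cor:parts}}\label{sec:proof_cor}

(a) The eigenvalues are given by Theorem \ref{thm:main} with $p = 0$.
If the $U_k$ are eigenvectors of $Q$, then \eqref{eq:action} shows that every $B_{\mathbf{k}}$ is an eigenfunction of $\mathcal{Q}_N$.

(b) Take $Q = 0$ and $p = N$, so that $\mathcal{Q}_{N,p} = \mathcal{A}_N$.
The eigenvalues and multiplicities follow from Theorem \ref{thm:main} and $\operatorname{Card}(\mathcal{E}_{K-1,L}) = \binom{K+L-2}{L}$.
Let $\mathcal{F}_L$ be the span of the $B_{\mathbf{k}}$ with $L(\mathbf{k}) \le L$.
By (ii) and (iii), $\mathcal{A}_N$ vanishes on $\mathcal{F}_1$, and $\mathcal{A}_N + L(L-1)$ maps $\mathcal{F}_L$ into $\mathcal{F}_{L-1}$ for $2 \le L \le N$.
So $\mathcal{A}_N$ is annihilated by $z \prod_{L=2}^N \big( z + L(L-1) \big)$, whose roots are simple.
\qed

\begin{remark}[Other exchangeable reproduction mechanisms]
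	Suppose that reproduction sends $x$ to $(x_{\pi(1)}, \dots, x_{\pi(N)})$ at rate $r(\pi)$, for each map $\pi : [N] \to [N]$, and that $r(\sigma \pi \sigma^{-1}) = r(\pi)$ for all $\sigma \in \mathcal{S}_N$.
	The labelled generator still commutes with permutations, so the type counts form a Markov chain.
	The event $\pi$ replaces the factors $V_1, \dots, V_N$ with the products $\prod_{a : \pi(a) = b} V_a$, $b \in [N]$, an empty product being $\mathbf{1}$.
	For $B_{\mathbf{k}}$, this only rearranges the factors if $\pi$ is injective on $\{a : k_a \ne 0\}$, and otherwise it increases the number of factors $\mathbf{1}$.
	Theorem \ref{thm:main} therefore holds, by the same proof, with $\frac{p}{N} L(L-1)$ replaced by the total rate of the maps $\pi$ that are not injective on $[L]$, where $L = |\eta|$.
	This is the continuous-time form of the known reading of Cannings' eigenvalues as probabilities that $L$ individuals have distinct parents, see Gladstien \cite{Gladstien}.
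\end{remark}

\begin{thebibliography}{99}

\bibitem{Cannings}
C.~Cannings, \emph{The latent roots of certain Markov chains arising in genetics: a new approach, I. Haploid models}, Adv. in Appl. Probab. \textbf{6} (1974), 260--290.

\bibitem{CloezThai}
B.~Cloez and M.-N.~Thai, \emph{Fleming--Viot processes: two explicit examples}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{13} (2016); arXiv:1603.04670.

\bibitem{Corujo}
J.~Corujo, \emph{On the spectrum and ergodicity of a neutral multi-allelic Moran model}, arXiv:2010.08809 (2020). Statement numbers refer to the version of March 2023.

\bibitem{DawsonHochberg}
D.~A.~Dawson and K.~J.~Hochberg, \emph{Wandering random measures in the Fleming--Viot model}, Ann. Probab. \textbf{10} (1982), 554--580.

\bibitem{DonnellyKurtz}
P.~Donnelly and T.~G.~Kurtz, \emph{A countable representation of the Fleming--Viot measure-valued diffusion}, Ann. Probab. \textbf{24} (1996), 698--742.

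\bibitem{Gladstien}
K.~Gladstien, \emph{The characteristic values and vectors for a class of stochastic matrices arising in genetics}, SIAM J. Appl. Math. \textbf{34} (1978), 630--642.

\bibitem{Griffiths}
R.~C.~Griffiths, \emph{The $\Lambda$-Fleming--Viot process and a connection with Wright--Fisher diffusion}, Adv. in Appl. Probab. \textbf{46} (2014), 1009--1035; arXiv:1207.1007.

\bibitem{KimSau}
S.~Kim and F.~Sau, \emph{Spectral gap of the symmetric inclusion process}, arXiv:2303.16607 (2023).

\bibitem{Moran}
P.~A.~P.~Moran, \emph{Random processes in genetics}, Proc. Cambridge Philos. Soc. \textbf{54} (1958), 60--71.

\bibitem{PickeringLim}
W.~Pickering and C.~Lim, \emph{Solution of the multi-state voter model and application to strong neutrals in the naming game}, arXiv:1507.02757 (2015).

\bibitem{Shimakura}
N.~Shimakura, \emph{\'Equations diff\'erentielles provenant de la g\'en\'etique des populations}, T\^ohoku Math. J. \textbf{29} (1977), 287--318.

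\bibitem{ZhouLange}
H.~Zhou and K.~Lange, \emph{Composition Markov chains of multinomial type}, Adv. in Appl. Probab. \textbf{41} (2009), 270--291.

\end{thebibliography}

\end{document}
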